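# Optimal Storage Qubits and Their Implementation Through a Leaky Double Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how reliably a double quantum dot can record the state of a short-lived excitonic qubit. For every Coulomb shift up to the available Rabi frequency Ω, the least error over all laser pulses is found up to absolute constants. For a fixed device with leak rate Γ and small exciton decay rate γ, it is asymptotically $C_*(\gamma\Gamma/\Omega^2)^{2/3}$, with $1.91<C_*<1.95$ independent of the shift. A loss-free controlled-not in the same device cannot beat the exponent 1/2.

## I. INTRODUCTION

Excitons in quantum dots can be gated within picoseconds [1], but they recombine too soon for a charge detector to read them. Pazy, D'Amico, Zanardi and Rossi [2] therefore proposed recording the exciton number in a *storage qubit*, a hole in a nearby double dot (DD). A stimulated Raman adiabatic passage (STIRAP) moves the hole between the dots [3] unless the exciton detunes it. Reference [2] estimates the level shifts needed for this. It gives no error probability, and it leaves open whether STIRAP makes the best use of the device.

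Parts of this question have since been studied in other settings. Unconditional transfer through a decaying level has been optimized [4,5]. The decay error of a two-qubit gate is bounded below by a multiple of the decay rate divided by the interaction [6]. Optimal readout of a relaxing qubit is understood for a Gaussian detector of prescribed strength [7,8], and readout through a driven ancilla has been modeled [9]. Closest to our scheme are the uses of a dark state that is broken by an interaction: for gates [10], for imaging and detecting Rydberg atoms [11], and for conditional optical pumping in an Autler–Townes configuration [12]. We take the mechanism of conditional absorption from that work. To our knowledge, the optimum over all pulses, with qubit decay, ancilla loss and limited laser power present together, has not been obtained.

In this paper we obtain that optimum. We first define the error of a storage qubit and state the results. We then derive lower bounds valid for all pulses and construct pulses that meet them. Finally we compare these with the conventional schemes.

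## II. STORAGE QUBIT AND ITS ERROR

The DD has two hole states $|L\rangle$, $|R\rangle$ and a leaky charged-exciton state $|X\rangle$. It starts in $|L\rangle$. With $q=0,1$ excitons in the qubit dot and $\hbar=1$, its Hamiltonian is

$$
H_q=\tfrac12\left(\Omega_p|X\rangle\langle L|+\Omega_s|X\rangle\langle R|+\text{h.c.}\right)+\left(\Delta-\tfrac{i\Gamma}{2}\right)|X\rangle\langle X|+qV, \tag{2.1}
$$

where $V=\epsilon|R\rangle\langle R|+\epsilon_X|X\rangle\langle X|$ contains the Coulomb shifts. This is the model of Ref. [2], with the leak out of the three levels written explicitly.

The complex pump and Stokes amplitudes and the detuning Δ are arbitrary functions of time, subject to

$$|\Omega_p|^2+|\Omega_s|^2\le\Omega^2 .$$

Their phases allow for any two-photon detuning or chirp. The exciton is not driven. It recombines at a random time with rate $\gamma=1/T_1$, and $H_1$ is then replaced by $H_0$.

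The DD is read at a freely chosen time $T_f$. Our pulses use the rule of Ref. [2]: a hole in $|R\rangle$ means 0, and anything else means 1. Our lower bounds allow any measurement on the three levels and either verdict for a DD that has leaked.

Let $E_q$ be the probability of a wrong verdict for input $q$, and let $E=(E_0+E_1)/2$. Let $E^*$ be the infimum of $E$ over pulses, durations and readouts. It is convenient to introduce the time

$$k=4\Gamma/\Omega^2 .$$

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ suppress absolute positive constants.

**Result 1.** For all $\gamma,\Gamma>0$, all $0<|\epsilon|\le\Omega$ and all $|\epsilon_X|\le|\epsilon|$,

$$
E^*\asymp\min\left\{1,\ \frac{\gamma}{|\epsilon|}+\left(\frac{\gamma^3k}{\epsilon^2}\right)^{1/4}+(\gamma k)^{2/3}\right\}. \tag{2.2}
$$

The condition on $\epsilon_X$ is natural. For point charges, with the electron of $|X\rangle$ split evenly between the dots, one has $\epsilon_X=\epsilon/2$.

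**Result 2.** Fix $\Gamma,\Omega>0$, any $\epsilon\ne0$ and any $\epsilon_X$. As $\gamma\to0$,

$$
E^*=\big(C_*+o(1)\big)\left(\frac{\gamma\Gamma}{\Omega^2}\right)^{2/3},\qquad C_*=2^{-1/3}j, \tag{2.3}
$$

where

$$
j=\inf_\varphi\int_0^\infty\left[\varphi'(\xi)^2+\exp\left(-\int_0^\xi\varphi^2\right)\right]d\xi . \tag{2.4}
$$

The infimum is over nondecreasing, absolutely continuous $\varphi$ with $\varphi(0)=0$. The Appendix shows that $2.41<j<2.45$, so $1.91<C_*<1.95$.

## III. OPTIMAL IMPLEMENTATION OF A STORAGE QUBIT

Let $\psi_q(t)=(l_q,r_q,x_q)$ be the unnormalized state evolved from $|L\rangle$ by $H_q$ alone. We call $\psi_0$ the empty branch and $\psi_1$ the occupied branch. Their overlap and their leaked populations are

$$
c(t)=\langle\psi_0|\psi_1\rangle,\qquad \ell_q(t)=1-\|\psi_q\|^2=\Gamma\int_0^t|x_q|^2 .
$$

A reliable measurement must make $c$ small before the exciton decays, while one of the branches loses almost nothing. The scales that will balance these requirements are

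$$
t_0=\left(\frac{k^2}{4\gamma}\right)^{1/3},\qquad a_0^2=\frac{k}{4t_0},\qquad\text{so that}\qquad \frac{ka_0^2}{t_0}=\gamma t_0=\left(\frac{\gamma k}{2}\right)^{2/3}. \tag{3.1}
$$

### A. Lower bound on the error

We follow the overlap in time, as is customary in Hamiltonian discrimination [13]. In this subsection $c$, $\ell_q$ and the functions $A$, $f$ defined below are frozen at their final values for $t>T_f$.

**From the error to the overlap.** Let $p(t)$ be the probability of a wrong verdict if the exciton decays at time $t$, so that $E_1=\int_0^\infty\gamma e^{-\gamma t}p(t)\,dt$. Let $G$ be the propagator of $H_0$ from $t$ to $T_f$. It is a contraction.

Suppose first that a leak is read as 1. Let Π be the measurement operator for the verdict 0 and put $F=G^\dagger\Pi G$, so that $0\le F\le1$. Then $\langle\psi_0|F|\psi_0\rangle=1-E_0$ and $\langle\psi_1|F|\psi_1\rangle=p$. Applying the Cauchy–Schwarz inequality to $F$ and to $1-F$ gives

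$$|c|\le\sqrt p+\sqrt{E_0}.$$

In this case we also have $E_0\ge\ell_0(t)$.

If a leak is read as 0, define $F$ from the verdict 1 instead. Then $\langle\psi_0|F|\psi_0\rangle=E_0$ and $p=\ell_1+\langle\psi_1|1-F|\psi_1\rangle$. The same argument gives

$$|c|\le\sqrt{p-\ell_1}+\sqrt{E_0}.$$

In either case, for every $t_1>0$,

$$
2E\,e^{\gamma t_1}\ \ge\ \ell+\gamma\int_0^{t_1}\left(|c|-\sqrt{2E}\right)_+^2dt . \tag{3.2}
$$

Here $\ell=\ell_0(t_1)$ in the first case and $\ell=\ell_1(t_1)$ in the second.

Multiplying both branches by $e^{iVt}$ changes the laser phases and exchanges the roles of the branches, with $V\to-V$. The estimates below do not depend on the sign of $V$, so we may take $\ell=\ell_0(t_1)$.

**The motion of the overlap.** Define

$$
A(t)=\frac\Omega2\int_0^t|x_0|,\qquad \sigma=\sqrt{\ell t_1/k}.
$$

Since $i\dot r_0=\Omega_s^*x_0/2$, we have on $[0,t_1]$

$$
|r_0|\le\int_0^t|\dot r_0|\le A\le\sigma,\qquad k\int_0^{t_1}\dot A^2=\ell,\qquad \Gamma\int_0^t|x_0x_1|\le\sqrt\ell . \tag{3.3}
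$$

The overlap obeys

$$
\dot c=-i\epsilon\,r_0^*r_1-(\Gamma+i\epsilon_X)\,x_0^*x_1 . \tag{3.4}
$$

The shift $\epsilon$ can be eliminated from this equation, because the equation for $r_1$ reads $-i\epsilon r_1=\dot r_1+i\Omega_s^*x_1/2$. We substitute this, integrate $r_0^*\dot r_1$ by parts and use (3.3). The result is

$$
|c-f|\le\delta,\qquad f(t)=1+\frac i2\int_0^t\Omega_s^*r_0^*x_1,\qquad \delta=\left(2+\frac{2|\epsilon_X|}{\Omega}\right)\sigma+\sqrt\ell . \tag{3.5}
$$

**The lower bound in Result 1.** We may assume $E\le10^{-3}$. Note that $E>0$, by (3.2) and $c(0)=1$. Take $t_1=20E/\gamma$. Then (3.2) gives $\ell\le2.05E$, so $\sqrt\ell<0.05$. It also gives

$$|c(t)|<\tfrac12\quad\text{for some }t\le t_1, \tag{3.6}$$

since otherwise its right side would exceed $4E$.

On the other hand, for $|\epsilon_X|\le|\epsilon|\le\Omega$,

$$
|1-c|-\sqrt\ell\ \le\ \min\left\{|\epsilon|t_1,\ \ (|\epsilon|t_1+2)\sigma,\ \ \left(\sqrt{t_1/k}+4\right)\sigma\right\}.
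$$

The first entry follows from (3.4) and $\|V\|=|\epsilon|$. The second follows from (3.4) and (3.3). The third follows from (3.5) and $\Gamma\int|x_1|^2\le1$. By (3.6), each entry exceeds 0.4.

- The first entry gives $E\gtrsim\gamma/|\epsilon|$.
- The second is then at most $6|\epsilon|t_1\sigma$, which gives $E^4\gtrsim\gamma^3k/\epsilon^2$.
- The third would be below 0.25 if $t_1\le k$. Hence $t_1>k$ and $5\sqrt\ell\,t_1/k>0.4$, which gives $E^{3/2}\gtrsim\gamma k$.

These are the three terms of (2.2).

**The lower bound in Result 2.** The sharp constant requires one more observation: the occupied branch can have lost no more than $\ell_1\le1-|c|^2$.

Suppose $\delta<1/3$, and put

$$\lambda=4A^2/k,\qquad s(t)=\int_0^t\lambda,\qquad Y(t)=\int_0^t\lambda|f|^2 .$$

By (3.5), $|f|^2\le|c|^2+3\delta$. Therefore

$$
1-|f|^2\le\Omega\int_0^tA|f||x_1|\le\sqrt{Y\ell_1}\le\tfrac12\left(Y+1-|f|^2+3\delta\right).
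$$

Thus $|f|^2\ge1-3\delta-Y$. This remains true after $T_f$, because $Y$ does not decrease. It follows that $\dot Y\ge\lambda(1-3\delta-Y)$, and so $Y\ge(1-3\delta)(1-e^{-s})$. Equivalently,

$$
U(t)=\int_0^t\lambda\left[|f|^2-(1-3\delta)e^{-s}\right]\ge0\qquad\text{for all }t\le t_1 .
$$

Since $1/\lambda$ is nonincreasing, integration by parts gives $\int_0^{t_1}dU/\lambda\ge0$. That is,

$$
\int_0^{t_1}|f|^2dt\ge(1-3\delta)\int_0^{t_1}e^{-s}dt . \tag{3.7}
$$

To handle the zeros of λ, add a positive constant to it and let the constant tend to zero at the end. This only increases $Y$, so the argument is unaffected.

Now take $t_1=Mt_0$ with $M$ fixed. We may assume $E\le2\gamma t_0$, since $j/2<2$. Then $\ell=O(\gamma t_0)$ and $\sigma^2=O\big((\gamma k)^{1/3}\big)$, so $\delta\to0$ uniformly over the pulses. Write $A(t)=a_0\varphi(t/t_0)$. Equations (3.1)–(3.3) and (3.7) give

$$
\frac{2E}{\gamma t_0}\ge j_M-o(1),
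$$

where $j_M$ is the infimum (2.4) with the integral restricted to $[0,M]$. The Appendix shows that $j_M\to j$ as $M\to\infty$. This proves the lower bound in (2.3).

### B. Measurement using a weak pump

The optimal sequence has three stages. The mixing angle is raised to a small value. It is held there while the occupied branch is absorbed. It is then carried slowly to $\pi/2$. The last stage can be arbitrarily slow, because the exciton is no longer needed by then.

Write $\Omega_p=-2h\sin\theta$ and $\Omega_s=2h\cos\theta$, with $|h|\le\Omega/2$. The dark and bright states are

$$
|D\rangle=\cos\theta|L\rangle+\sin\theta|R\rangle,\qquad |B\rangle=-\sin\theta|L\rangle+\cos\theta|R\rangle .
$$

We denote the amplitudes of $\psi_q$ on $D,B,X$ by $z_q,d_q,x_q$.

**The empty branch.** Let $h=\Omega/2$ and let Δ be constant. With $y=(d_0,x_0)^T$,

$$
\dot z_0=\dot\theta d_0,\qquad \dot y=-iW_0y-\dot\theta z_0\binom10,\qquad W_0=\begin{pmatrix}0&\Omega/2\\ \Omega/2&\Delta-i\Gamma/2\end{pmatrix}. \tag{3.8}
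$$

Every eigenvector of $W_0$ has an $X$ component, so $e^{-iW_0t}$ decays exponentially. Starting from the dark state, we therefore have

$$
\|y\|_{L^2}=O(\|\dot\theta\|_{L^2}),\qquad 1-|z_0|^2=O(\|\dot\theta\|_{L^2}^2). \tag{3.9}
$$

In particular, a sufficiently slow passage takes $|D\rangle$ to $|R\rangle$ with probability arbitrarily close to one.

**The error of a three-stage sequence.** Let the first stage be arbitrary and end at time $T$. During the hold, θ is constant, while $h$ and Δ may vary. Put $e_0=1-|z_0(T)|^2$, and let $z_1(t)$ refer to a hold that is continued indefinitely. We claim that

$$
2E^*\le e_0+\gamma\int_0^T\min\left\{1,\left(|c|+\sqrt{2e_0}\right)^2\right\}dt+\gamma\int_T^\infty|z_1|^2dt . \tag{3.10}
$$

The $H_0$ propagator $G_f$ of the final passage is a contraction with $|\langle R|G_f|D\rangle|\to1$. Hence $G_f^\dagger|R\rangle\to|D\rangle$, up to a phase. During the hold $|D\rangle$ is decoupled under $H_0$. It follows that $E_0\to e_0$, and that a decay at a time $t$ during the hold causes an error with probability tending to $|z_1(t)|^2$.

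For a decay at $t<T$, propagate $|D\rangle$ back from $T$ to $t$ with the adjoint propagator of $H_0$. The resulting vector has norm at most one, and its overlap with $\psi_0(t)$ is $z_0(T)$. Up to a phase it therefore lies within $\sqrt{2e_0}$ of $\psi_0(t)$, which gives the middle term. Finally, the probability that the exciton outlives the hold tends to zero as the hold is lengthened. This proves (3.10).

**The hold.** After a common energy is removed, $H_1$ in the basis $D,B,X$ is

$$
H_c=\begin{pmatrix}0&g&0\\ g&b&h^*\\ 0&h&\nu-i\Gamma/2\end{pmatrix}, \tag{3.11}
$$

with $g=\tfrac12\epsilon\sin2\theta$, $b=\epsilon\cos2\theta$ and $\nu=\Delta+\epsilon_X-\epsilon\sin^2\theta$. For constant real $h$ and constant ν, the Appendix shows that

$$
\int_T^\infty|z_1|^2dt\le\|\psi_1(T)\|^2\,\tau,
$$

$$
\tau=\frac1{\Gamma h^2}\left[\frac{(b\nu-h^2)^2+\Gamma^2b^2/4}{g^2}+2(g^2+\nu^2+b\nu)+\frac{\Gamma^2}2\right]. \tag{3.12}
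$$

**The upper bound in Result 2.** Take a smooth, nondecreasing, nonzero $\varphi$ with $\varphi(0)=0$ and with $\varphi'$ supported inside $(0,M)$. Such profiles approach the infimum (2.4), as shown in the Appendix. Choose

$$
\theta(t)=a_0\varphi(t/t_0),\qquad h=\frac\Omega2,\qquad \Delta=\frac{\Omega^2}{4\epsilon}-\epsilon_X,\qquad T=Mt_0 . \tag{3.13}
$$

This detuning puts the pump on resonance with one Autler–Townes line of the occupied branch. In the estimates that follow, the device and $\varphi$ are fixed, and $a_0\to0$ with $1/t_0=4a_0^2/k$.

For the empty branch, differentiating (3.8) gives $\|\dot y\|_{L^2}=o(\|\dot\theta\|_{L^2})$. The equation for $d_0$ reads $\Omega x_0/2=i(\dot d_0+\dot\theta z_0)$. Everything outside $|D\rangle$ eventually leaks, so

$$
e_0=\Gamma\int_0^\infty|x_0|^2\le(1+o(1))\,k\int\dot\theta^2dt=(1+o(1))\,\gamma t_0\int\varphi'^2d\xi . \tag{3.14}
$$

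For the occupied branch we return to the original basis and put $w=(r_1,x_1)^T$. Then

$$
\dot l_1=\frac{i\Omega}2\sin\theta\,x_1,\qquad i\dot w=\left[W_1+O(a_0^2)\right]w-\frac\Omega2\sin\theta\,l_1\binom01,
$$

$$
W_1=\begin{pmatrix}\epsilon&\Omega/2\\ \Omega/2&\Omega^2/(4\epsilon)-i\Gamma/2\end{pmatrix}.
$$

The propagator $e^{-iW_1t}$ also decays exponentially. Hence $w=O(a_0)$ and $\dot l_1=O(a_0^2)$.

The quasi-static vector $\frac\Omega2\sin\theta\,l_1W_1^{-1}\binom01$ vanishes at $t=0$ and has derivative $O(a_0^3)$. It therefore differs from $w$ by $O(a_0^3)$. Since $(W_1^{-1})_{22}=2i/\Gamma$, we obtain

$$
\dot l_1=-\frac{2\theta^2}{k}\,l_1+O(a_0^4).
$$

Because $T=O(a_0^{-2})$, this gives, uniformly on $[0,T]$,

$$
|l_1(t)|^2=\exp\left(-\int_0^{t/t_0}\varphi^2\right)+o(1). \tag{3.15}
$$

Moreover $|c|^2\le\|\psi_1\|^2=|l_1|^2+o(1)$.

During the hold $b\nu-h^2=O(a_0^2)$, so (3.12) gives $\tau=(1+o(1))\,t_0/\varphi(M)^2$. The last term of (3.10) thus supplies the part $\xi>M$ of the integral in (2.4). Inserting (3.14) and (3.15) into (3.10), we find

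$$
\frac{2E^*}{\gamma t_0}\le\int_0^\infty\left[\varphi'^2+\exp\left(-\int_0^\xi\varphi^2\right)\right]d\xi+o(1).
$$

Taking the infimum over $\varphi$ completes the proof of Result 2.

The exponent does not depend on accurate tuning. If Δ misses the value (3.13) by a fixed amount $\Delta'$, the same calculation multiplies the absorption rate by $(1+4\Delta'^2/\Gamma^2)^{-1}$. The error is still $O(\gamma^{2/3})$, so the shift need not be known in order to reach this scaling.

### C. Dependence on the level shift

We now prove the upper bound in Result 1, which must hold uniformly in all parameters. Complex conjugation of the Schrödinger equation lets us take $\epsilon>0$. We may assume that the sum in (2.2) is at most one.

Fix a sufficiently small absolute constant $\eta\le0.1$, and set

$$
a=\min\left\{\eta^2,\ \max\left[\left(\frac{\gamma}{k\epsilon^2}\right)^{1/4},(\gamma k)^{1/6}\right]\right\},\qquad T=\frac{\eta}{\epsilon a}+\frac k{a^2}. \tag{3.16}
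$$

Then $\Omega T\ge10$ and $k/T\le a^2$.

**First stage.** We prescribe the empty branch and solve for the pump, a standard method of pulse design [14]. Take $\Delta=0$, $\Omega_s=\Omega/2$ and

$$
r_0=a\left[3(t/T)^2-2(t/T)^3\right],\qquad x_0=\frac{4i\dot r_0}{\Omega},\qquad l_0=\left(1-r_0^2-|x_0|^2-\ell_0\right)^{1/2}.
$$

Substitution shows that this is an exact solution for

$$
\Omega_p=-\frac1{l_0}\left(\frac\Omega2r_0+\frac{8\ddot r_0+4\Gamma\dot r_0}{\Omega}\right).
$$

The bounds on $T$ give $l_0>0.99$ and $|\Omega_p|\le2a\Omega$, so the pulses are admissible. At time $T$ the empty branch is proportional to a dark state, with

$$
e_0=\frac{24}{5}\frac{ka^2}{T},\qquad \sin\theta=\frac{a}{\sqrt{1-e_0}} .
$$

In (3.11) we therefore have $g=\epsilon a\,(1+O(a^2))$ and $b=\epsilon\,(1+O(a^2))$.

**Hold.** We need a hold for which

$$
\int_T^\infty|z_1|^2dt\lesssim\frac1g+\frac k{a^2}\lesssim T. \tag{3.17}
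$$

If $\Gamma\ge\eta g$, choose $h^2=\min\{\Omega^2/4,\ \Gamma b^2/g\}$ and $\nu=h^2/b$. Equation (3.12) becomes

$$
\tau=\frac{\Gamma}{h^2}\left(\frac{b^2}{4g^2}+\frac{2g^2}{\Gamma^2}+\frac12\right)+\frac{2h^2}{\Gamma b^2}+\frac2\Gamma .
$$

Since $\Gamma/h^2\le k+g/b^2$ and $g\le b$, each term obeys (3.17).

If $\Gamma<\eta g$, the leak is too slow for a constant pulse. The Appendix constructs a shaped pulse that traps the occupied branch in $|X\rangle$ until it leaks, and this pulse again satisfies (3.17).

**Total error.** Equation (3.10) now yields

$$
E^*\lesssim\frac{ka^2}{T}+\gamma T\lesssim\min\{k\epsilon a^3,a^4\}+\frac{\gamma}{\epsilon a}+\frac{\gamma k}{a^2}.
$$

At $a=(\gamma/k\epsilon^2)^{1/4}$, both $k\epsilon a^3$ and $\gamma/\epsilon a$ equal the second term of (2.2). At $a=(\gamma k)^{1/6}$, both $a^4$ and $\gamma k/a^2$ equal the third. The cap $a\le\eta^2$ adds at most a constant times $\gamma/\epsilon+\gamma k$, and $\gamma k\le(\gamma k)^{2/3}$. This completes the proof of Result 1.

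The three terms of (2.2) dominate in turn as the DD is brought closer to the qubit dot. The crossovers are at

$$|\epsilon|\sim(\gamma/k)^{1/2}\qquad\text{and}\qquad|\epsilon|\sim(\gamma/k^5)^{1/6}.$$

Beyond the second crossover, and within the range of Result 1, a larger shift improves the error by at most a constant factor.

### D. Comparison with conventional transfer schemes

Two natural alternatives are provably worse. As before, assume $E\le10^{-3}$ and put $t_1=20E/\gamma$. If both $|l_q|\ge0.9$, then $|c|\ge0.81-0.19>1/2$. Hence (3.6) requires

$$|1-l_q(t)|>0.1\quad\text{for some }q\text{ and some }t\le t_1 . \tag{3.18}$$

The first alternative is a loss-free controlled-not, which is the ideal operation of Ref. [2]. The hole must end in $|R\rangle$ or $|L\rangle$, and a leak is an error for either input. Then (3.2) applies to both branches, so $\ell_q(t_1)\le2.05E$ for $q=0,1$. Since $|1-l_q|\le\frac\Omega2\int|x_q|\le\sqrt{\ell_qt_1/k}$, condition (3.18) gives

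$$E\gtrsim(\gamma k)^{1/2}. \tag{3.19}$$

This covers adiabatic, Raman, π-pulse and optimized implementations of that gate in the model (2.1).

The second alternative tolerates a leak for $q=1$, as Ref. [2] also does, but uses a passage with a single time scale. By this we mean that the pump rises from zero with $|\Omega_p(t)|\le\beta\Omega t/T_f$, for a fixed shape constant $\beta\ge1$.

Transfer of the empty branch requires $1-2E\le|r_0(T_f)|^2\le2ET_f/k$, so $T_f\ge k/4E$. Also, $\Gamma\int|x_q|^2\le1$ gives $|1-l_q(t)|\le\beta\,(t^3/3kT_f^2)^{1/2}$. Condition (3.18) then gives

$$E\gtrsim\beta^{-2/5}(\gamma k)^{3/5}. \tag{3.20}$$

For a fixed device, the sequence (3.13) therefore beats both alternatives by factors that grow without bound as $\gamma\to0$. These factors are at least of order $(\gamma k)^{-1/6}$ and $(\gamma k)^{-1/15}$, respectively.

## IV. SUMMARY

We have replaced the detuning criteria for the double-dot storage qubit by matching upper and lower bounds on its error. For a long-lived exciton the optimum is $C_*(\gamma\Gamma/\Omega^2)^{2/3}$ at any fixed nonzero two-photon shift. It is reached by making the decision while the dark state is still close to $|L\rangle$, and moving the hole only afterwards. Allowing one branch to leak is necessary, since a loss-free gate is limited to the exponent 1/2.

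The results have a definite scope. The sequence produces a measurement record and does not preserve coherence between the two inputs. Leaked states are assumed to be long lived and distinguishable from $|R\rangle$. Dephasing of the hole and recombination from $|X\rangle$ back into the two hole states are not included, and neither are driving of the exciton or feedback from detected photons. In a real structure, hole dephasing would limit how slow the last stage can be. The constant is sharp only in the limit (2.3), and the absolute constants in (2.2) have not been optimized.

## APPENDIX: THE HOLDING STAGE AND THE VARIATIONAL CONSTANT

**Derivation of Eq. (3.12).** For $g,h\neq0$, no eigenvector of $H_c$ has a vanishing $X$ component, so all solutions decay. For real $h$ the matrix $H_c$ is symmetric. Therefore

$$|\langle D|e^{-iH_ct}|\psi\rangle|\le\|\psi\|\,\|e^{-iH_ct}D\| .$$

It suffices to compute $\tau=\operatorname{tr}Z$, where

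$$
Z=\int_0^\infty e^{-iH_ct}|D\rangle\langle D|e^{iH_c^\dagger t}dt,\qquad H_cZ-ZH_c^\dagger=-i|D\rangle\langle D| .
$$

The diagonal entries of this equation give

$$\operatorname{Im}Z_{12}=\frac1{2g},\qquad \operatorname{Im}Z_{23}=\frac1{2h},\qquad Z_{33}=\frac1\Gamma .$$

The off-diagonal entries are

$$
\begin{aligned}
g(Z_{22}-Z_{11})-bZ_{12}-hZ_{13}&=0,\\
gZ_{23}-hZ_{12}-(\nu+i\Gamma/2)Z_{13}&=0,\\
gZ_{13}+(b-\nu-i\Gamma/2)Z_{23}+h(Z_{33}-Z_{22})&=0 .
\end{aligned}
$$

Put $S=b\nu-h^2$. The imaginary parts give

$$
Z_{13}=\frac{g^2+S}{\Gamma gh}-\frac{ib}{2gh},\qquad \operatorname{Re}Z_{23}=-\frac{\nu}{\Gamma h}.
$$

The real parts then give

$$
Z_{22}=\frac{g^2+\nu^2+\Gamma^2/4}{\Gamma h^2},\qquad Z_{11}=Z_{22}+\frac{b\nu+S}{\Gamma h^2}+\frac{S^2+\Gamma^2b^2/4}{\Gamma g^2h^2}.
$$

The sum $Z_{11}+Z_{22}+Z_{33}$ is (3.12).

**The hold for $\Gamma<\eta g$.** In this case $\epsilon\le\Omega$ implies $\epsilon aT\le6\eta$. Duhamel's formula gives

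$$
\|\psi_1(T)-\psi_0(T)\|\le\int_0^T\|V\psi_0\|\le\epsilon aT+4a .
$$

Hence $\psi_1(T)=|D\rangle+O(\eta)$, with absolute constants here and below.

First apply $h=b/10$ and $\nu=b/100$ for a time $t_2=\pi\sqrt{101}/2g$. Without loss, the $B,X$ block of (3.11) has the null vector

$$|n\rangle=\frac{|B\rangle-10|X\rangle}{\sqrt{101}},$$

which couples to $|D\rangle$ with strength $g/\sqrt{101}$. The other eigenvalue of the block is $1.01b$. For the lossless solution starting at $|D\rangle$, one integration by parts bounds the amplitude of this second eigenvector by $O\big((g/b)(1+gt_2)\big)=O(g/b)$. Its effect on the other two amplitudes is also $O(g/b)$. What remains is a complete Rabi transfer from $|D\rangle$ to $|n\rangle$.

Restoring the loss changes the state by at most $\Gamma t_2/2=O(\eta)$. The occupied branch therefore ends at $|n\rangle+O(\eta)$, up to a phase. For small η,

$$
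N\equiv|z_1|^2+|d_1|^2\le|x_1|^2/16 .
$$

Now reset the clock and choose $h(t)$ so that

$$h^*x_1=-(b+2ig)\,d_1 .$$

The branch is deterministic, so this pulse is fixed in advance. The equations become

$$
\dot z_1=-igd_1,\qquad \dot d_1=-igz_1-2gd_1,\qquad \frac{d|x_1|^2}{dt}=-\Gamma|x_1|^2+4g|d_1|^2 .
$$

The first two describe critical damping, and the third bounds $|x_1|$ from below. Since $\Gamma\le g$,

$$
\sqrt{N(t)}\le(1+2gt)e^{-gt}\sqrt{N(0)}\le2e^{-gt/2}\sqrt{N(0)},\qquad |x_1(t)|\ge e^{-gt/2}|x_1(0)| .
$$

Because $|b+2ig|=\epsilon$, it follows that $2|h|\le4\epsilon\sqrt{N(0)}/|x_1(0)|\le\Omega$. The pulse thus exists and is admissible at all times. The whole hold gives $\int|z_1|^2\le t_2+4/g$, which proves (3.17).

**Truncation of the variational problem.** Write $s(\xi)=\int_0^\xi\varphi^2$. Continuing a profile as a constant beyond $M$ adds the cost $e^{-s(M)}/\varphi(M)^2$.

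Let $M>3$. If the cost on $[0,M]$ is at most 3, monotonicity gives $e^{-s(M)}\le3/M$ and $\varphi(M)^2\ge s(M)/M\ge\ln(M/3)/M$. Since $j<3$, as shown below,

$$j-\frac{3}{\ln(M/3)}\le j_M\le j .$$

Approximating $\varphi'$ in $L^2(0,M)$ by smooth nonnegative functions of compact support then shows that the profiles used in (3.13) approach $j$.

**Upper bound on $j$.** The profile $\varphi=\sqrt{2\mu}\tanh\mu\xi$ has cost $4\mu^2/3+I/\mu$, where

$$
I=\int_0^1\frac{e^{2u}\,du}{(1+u)^2}=1-\frac{e^2}2+2e^{-2}\left[\mathrm{Ei}(4)-\mathrm{Ei}(2)\right]<1.2781 .
$$

At $\mu^3=3I/8$ the cost is $(3I)^{2/3}<2.45$.

**Lower bound on $j$.** Put $K=\int\varphi'^2$ and $Q=\int e^{-s}$. Let $P(\xi)=(1-\xi/\Lambda)_+^4$. The probability density $-P'$ has entropy $\ln(\Lambda/4)+3/4$, so Jensen's inequality gives

$$
Q\ge\frac\Lambda4\exp\left(\frac34-\int P\varphi^2\right).
$$

The squared norm of the map $\varphi'\mapsto\sqrt P\,\varphi$ equals the norm of the integral operator with kernel $\sqrt{P(\xi)P(\xi')}\,\min(\xi,\xi')$. The squared Hilbert–Schmidt norm of this kernel is

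$$
\frac{2\Lambda^4}{5}\int_0^1u^2(1-u)^9du=\frac{\Lambda^4}{1650}.
$$

Hence $\int P\varphi^2\le\Lambda^2K/\sqrt{1650}$. Choosing $\Lambda^2=\sqrt{1650}/2K$ gives $Q^2K\ge\sqrt{1650\,e}/32>2.09$. By the inequality of arithmetic and geometric means,

$$K+Q\ge3\left(Q^2K/4\right)^{1/3}>2.415 .$$

Thus $2.41<j<2.45$, and the hyperbolic-tangent profile is within 2% of the optimum.
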